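\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{S^*}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Randomization Beats 1/2 under an Unknown Knapsack Constraint]{Randomization Beats 1/2 for Submodular Maximization under an Unknown Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A policy for a knapsack of unknown capacity tries items one at a time and has to keep every item that fits. Its robustness factor is the fraction of the optimal value that it secures at every capacity. Deterministic policies cannot guarantee more than $1/2$, even for additive objectives, and Disser, Klimm, Megow, and Stiller asked whether randomization overcomes this barrier. We show that it does, and for all monotone submodular objectives: every instance admits a randomized policy with robustness factor $0.501$. The best factor previously known for this class was $\approx 0.357$.

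The general policy is not computed in polynomial time. For additive objectives, we give a polynomial algorithm whose factor is arbitrarily close to $3/(4+2\ln 2)\approx 0.557$. We also show that randomized policies cannot guarantee more than $1/(2-\ln 2)\approx 0.765$, which improves the known bound of $8/9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a finite set of items with sizes $s(i)>0$, and let $f\colon 2^N\to\mathbb{R}_{\geq 0}$ be normalized, monotone, and submodular. The submodular knapsack problem with capacity $B>0$ is to
\begin{equation}\label{eq:problem}
  \text{maximize } \Biggl\{ f(S) \;\Bigg\vert\; S\subseteq N \text{ and } \sum_{i\in S}s(i)\leq B\Biggr\}.
\end{equation}
When $B$ is part of the input, its approximability is settled. A fraction $1-1/e$ of the optimum can be found in polynomial time (Sviridenko~\cite{Sviridenko}), and a larger fraction cannot unless $\mathsf{P}=\mathsf{NP}$ (Feige~\cite{Feige}).

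We ask how much is lost when $B$ is unknown. The capacity can then only be explored by trying items. An item that fits into the remaining space stays in the knapsack for good. An item that does not fit is discarded, and the packing may go on. A \emph{policy} chooses the next item as a function of the outcomes seen so far, and it may use randomness to do so. Writing $\Pi(B)$ for the set packed by a policy $\Pi$ and $\OPT(B)$ for an optimal solution of \eqref{eq:problem}, we say that $\Pi$ has \emph{robustness factor} $\alpha$, or is \emph{$\alpha$-optimal}, if
\[
  \E\bigl[f(\Pi(B))\bigr]\geq \alpha\, f(\OPT(B))\qquad\text{for all } B>0 .
\]

Disser et al.~\cite{DKMS} introduce this model for additive objectives. They construct a deterministic $1/2$-optimal policy, prove that deterministic policies cannot guarantee more, and leave open whether randomized policies can. Kawase et al.~\cite{KSF} take up this question and show that randomization does not lead beyond $8/9$. They also give the first policies for submodular objectives, a randomized one with factor $(1-1/e)/2\approx 0.316$ and a deterministic one with factor $\approx 0.06$. Klimm and Knaack~\cite{KK} improve on both with a deterministic policy whose factor decreases from $1/2$ to $\approx 0.357$ as the curvature of $f$ grows from $0$ to $1$. To the best of our knowledge, no factor above $1/2$ was known, even for additive objectives and unlimited running time.

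\subsection{Our Results and Techniques}

We answer the question of Disser et al.\ in the affirmative, for the entire class of monotone submodular functions. Our main result, Theorem~\ref{thm:main}, states that
\begin{center}
\emph{every instance admits a randomized policy with robustness factor $0.501$.}
\end{center}
Thus randomized policies guarantee more for arbitrary monotone submodular objectives than deterministic policies do for additive ones.

For additive objectives we obtain a wider margin. Theorem~\ref{thm:additive} gives, for every $\eps>0$, a polynomial algorithm with factor $3/(4+2\ln2)-\eps\approx 0.557$. The same algorithm exceeds $1/2$ for all submodular functions of curvature at most $1/10$. Theorem~\ref{thm:upper} lowers the upper bound for randomized policies to $1/(2-\ln 2)$. Table~\ref{tab:results} summarizes these results.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
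\hline
 & previous work & this work\\
\hline
submodular, existence of a policy & $\approx 0.357$ \cite{KK} & $0.501$\\
additive, polynomial time & $1/2$ \cite{DKMS} & $\approx 0.557$\\
upper bound, already for additive $f$ & $8/9$ \cite{KSF} & $\approx 0.765$\\
\hline
\end{tabular}
\medskip
\caption{Robustness factors when randomization is allowed. Deterministic policies cannot guarantee more than $1/2$~\cite{DKMS}.}
\label{tab:results}
\end{table}

Theorem~\ref{thm:main} is about the cost of missing information, as is the deterministic barrier that it overcomes. Its policy optimizes over all subsets of $N$ and, in contrast to the policy of~\cite{KK}, is not computed in polynomial time. We leave open whether a polynomial algorithm can exceed $1/2$ for all monotone submodular functions, and we do not determine the optimal randomized factor.

The barrier of $1/2$ arises when the optimal solution consists of two items of similar value. A policy that starts with a slightly larger item has no room for either of them. Our \emph{scaling policy} (Section~\ref{sec:scaling}) deals with this situation. It fixes a randomly shifted geometric sequence of target values, takes a smallest suitable set for each target, and tests these sets through their most valuable items. This yields about $0.7$ of the optimum if a single item carries half of the optimal value. If all items have little value, it yields almost nothing.

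The main work lies in a deterministic policy that complements the scaling policy (Section~\ref{sec:blocks}). It packs \emph{blocks}. These are sets that are dense compared with all other sets and in which one item, the \emph{head}, carries more than half of the value. Heads play the role of the swap items of~\cite{DKMS} and the indispensable items of~\cite{KK}, but they are defined without reference to a greedy order. The policy always tries a largest block and then recurses on the marginal function. We analyze it by induction, comparing it also with sets that exceed the capacity. A set that violates the induction hypothesis turns out to yield a larger block. The policy always obtains nearly half of the optimum, and it falls short of one half only if the optimal solution contains a valuable item. A suitable mixture with the scaling policy therefore exceeds $1/2$ (Section~\ref{sec:mixture}).

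\subsection{Further Related Work}

Wolsey~\cite{Wolsey} shows that, for a known capacity, the better of the greedy solution and a single item achieves a ratio of $\approx 0.357$. Yaroslavtsev et al.~\cite{YZA} reach $1/2$ by augmenting every prefix of the greedy solution with a single item. Their analysis considers the last prefix that leaves room for the largest item of an optimal solution, and we borrow this idea in Lemma~\ref{lem:refined}. Choosing at random between a policy driven by densities and one driven by values is the approach of Kawase et al.~\cite{KSF}.

Megow and Mestre~\cite{MM} consider an unknown capacity when the packing ends with the first item that does not fit. No constant factor is possible in that model. M\"unch et al.~\cite{MRV} show that a fixed order matches Wolsey's algorithm there if every item fits into the empty knapsack. For unit sizes, our problem is known as incremental maximization. Bernstein et al.~\cite{BDGH} approach it by concatenating optimal solutions of geometrically increasing cardinality, and Disser et al.~\cite{DKSW} randomize this scheme. Bienkowski et al.~\cite{BBBCDL} obtain a factor of $1/1.373$ for submodular objectives and unit sizes. Rounding values to a randomly shifted geometric sequence is a standard device. It is used, for example, by Epstein et al.~\cite{ELMS} for matchings in data streams and by Matuschke et al.~\cite{MSS} for matchings under an unknown cardinality bound.

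\section{Preliminaries}

\subsection{Submodular Functions}

Throughout, $f(\emptyset)=0$, $f(X)\leq f(Y)$ for $X\subseteq Y$, and $f(X)+f(Y)\geq f(X\cup Y)+f(X\cap Y)$ for all $X,Y\subseteq N$. In particular, $f$ is subadditive. We allow items of value zero. We write
\[
 f(i)=f(\{i\}),\qquad s(X)=\sum_{i\in X}s(i),\qquad m(X)=\max_{i\in X}f(i),
\]
with $m(\emptyset)=0$. The \emph{density} of a nonempty set $X$ is $f(X)/s(X)$. The words large and small always refer to size.

For $P\subseteq N$, the marginal function $f_P(X)=f(P\cup X)-f(P)$ on $N\setminus P$ is again normalized, monotone, and submodular. It satisfies $f_P(i)\leq f(i)$ for $i\notin P$ and
\[
 f_P(X\setminus P)\geq f(X)-f(P)\qquad\text{for all } X\subseteq N .
\]

We will apply the following estimate to the exponential bounds that arise from greedy-type recursions.

\begin{lemma}\label{lem:log}
Let $y>0$, $v\in[0,y]$, and $\theta\geq 0$ satisfy $y-v\leq y e^{-\theta}$. Then
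\[
 (y-v)\,\theta\leq v-\frac{v^2}{2y}.
\]
\end{lemma}

\begin{proof}
The claim is clear for $v=y$. Otherwise let $z=v/y<1$. Then $\theta\leq-\ln(1-z)$, and
\[
 -(1-z)\ln(1-z)=z-\sum_{k\geq 2}\frac{z^k}{k(k-1)}\leq z-\frac{z^2}{2}.
\]
Multiplying by $y$ gives the claim.
\end{proof}

\subsection{Deterministic and Randomized Policies}

We denote an instance by $(N,f)$ and leave the sizes implicit. A deterministic policy tries each item at most once. It may stop before all items have been tried, since by monotonicity any continuation would only increase its value. A randomized policy is a probability distribution over deterministic policies. As in~\cite{KSF}, the capacity does not depend on the outcome of the random choice. When $B$ is fixed, we write $\OPT$ for $\OPT(B)$ and call a set $X$ \emph{feasible} if $s(X)\leq B$. Capacities with $f(\OPT)=0$ are trivial and will be ignored.

\section{A Deterministic Policy that Packs Blocks}
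\label{sec:blocks}

In this section we fix a parameter $\beta\in(0,1/2)$. It will later be chosen slightly below $1/2$.

\subsection{Blocks}

\begin{definition}\label{def:block}
A set $T\subseteq N$ with $f(T)>0$ is a \emph{block} of the instance $(N,f)$ if
\begin{enumerate}[(i)]
 \item $m(T)\geq(1-\beta)f(T)$, and
 \item $\displaystyle f(X)\leq \frac{f(T)}{s(T)}\,\max\bigl\{s(X),\ \beta\,(s(T)+s(X))\bigr\}$ for all $X\subseteq N$.
\end{enumerate}
The \emph{head} of $T$ is an item $a\in T$ with $f(a)=m(T)$.
\end{definition}

If $f(N)>0$, then blocks exist: by subadditivity, a single item of maximum density is one. Since $\beta(s(T)+s(X))\leq\max\{s(T),s(X)\}$, every block $T$ satisfies
\begin{equation}\label{eq:record}
 f(X)\leq f(T)\max\Bigl\{1,\frac{s(X)}{s(T)}\Bigr\}\qquad\text{for all } X\subseteq N.
\end{equation}
In words, a block is at least as valuable as every smaller set and at least as dense as every larger set.

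Algorithm~\ref{alg:block} describes the policy. Ties are broken arbitrarily. In each recursive call, blocks and heads refer to the instance of that call.

\begin{algorithm}[ht]
\caption{The block policy}
\label{alg:block}
\begin{algorithmic}[1]
\Procedure{Block}{$N,f$}
 \If{$f(N)=0$} stop \EndIf
 \State $T\gets$ a block of $(N,f)$ that maximizes $s(T)$
 \State try the head $a$ of $T$
 \If{$a$ does not fit}
  \State \textsc{Block}$(N\setminus\{a\},f)$
 \Else
  \State try the other items of $T$, and stop as soon as one does not fit
  \If{all items of $T$ were packed}
   \State \textsc{Block}$(N\setminus T,f_T)$
  \EndIf
 \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

Once a block has been packed, the optimal solution need not fit into the remaining space. For this reason, the following lemma also covers infeasible sets.

\begin{lemma}\label{lem:invariant}
Let $A$ be the value packed by \textsc{Block}$(N,f)$ at capacity $B>0$. Every set $X\subseteq N$ with $s(i)\leq B$ for all $i\in X$ satisfies
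\begin{equation}\label{eq:invariant}
 f(X)\leq A\,\max\Bigl\{\frac{s(X)}{\beta B},\ 1+\frac{s(X)}{B}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|N|$, simultaneously for all $f$ and $B$. There is nothing to show if $f(N)=0$. Otherwise let $T$ be the first block chosen, let $a$ be its head, and put $w=f(T)$ and $\tau=s(T)$. For a set $X$ we abbreviate $x=s(X)$.

\emph{Case 1: $B<s(a)$.} Then $a$ is discarded and $a\notin X$. The claim follows from the induction hypothesis for $N\setminus\{a\}$.

\emph{Case 2: $s(a)\leq B<\tau$.} Then $A\geq f(a)\geq(1-\beta)w\geq\beta w$, and Definition~\ref{def:block}\,(ii) gives
\[
 f(X)\leq\beta w\max\Bigl\{\frac{x}{\beta\tau},\,1+\frac{x}{\tau}\Bigr\}
 \leq A\max\Bigl\{\frac{x}{\beta B},\,1+\frac{x}{B}\Bigr\}.
\]

\emph{Case 3: $\tau\leq B\leq\tau/\beta$.} Then $A\geq w$, and the claim follows from \eqref{eq:record} because $x/\tau\leq x/(\beta B)$.

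\emph{Case 4: $B>\tau/\beta$.} Scale the sizes so that $B=1$, and let $\ell=1-\tau$. Then $\tau<1/2<\ell$. The policy packs $T$, so $A=w+A'$, where $A'$ is the value obtained in the instance $(N\setminus T,f_T)$ at capacity $\ell$. Call an item \emph{large} if its size exceeds $\ell$.

We first show that
\begin{equation}\label{eq:small}
 f(X)\leq A\max\{x/\beta,\ \ell+x\}\qquad\text{for every $X\subseteq N$ without large items.}
\end{equation}
The induction hypothesis, applied to $X\setminus T$, gives
\begin{equation}\label{eq:child}
 \ell\,(f(X)-w)\leq \ell\, f_T(X\setminus T)\leq A'\max\{x/\beta,\ \ell+x\}.
\end{equation}
If $x\geq\beta(\tau+x)$, then Definition~\ref{def:block}\,(ii) reads $\tau f(X)\leq wx$. Adding this to \eqref{eq:child} and using $\ell+\tau=1$, we get
\[
 f(X)\leq w(\ell+x)+A'\max\{x/\beta,\ \ell+x\},
\]
which implies \eqref{eq:small}. If $x<\beta(\tau+x)$, then $x<\tau$. Definition~\ref{def:block}\,(ii), $\beta<1/2$, and $2\tau<1$ now give
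\[
 f(X)\leq w\,\frac{\tau+x}{2\tau}=w\Bigl(1-\frac{\tau-x}{2\tau}\Bigr)\leq w\bigl(1-(\tau-x)\bigr)=w(\ell+x).
\]
This proves \eqref{eq:small}, and hence \eqref{eq:invariant}, for sets without large items.

To finish the proof, we show that every subset of $N$ that contains a large item has density at most $A/\beta$. Suppose that the maximum density of such a set is $p>A/\beta$. Let $T'$ be inclusion-minimal among the sets of density $p$ that contain a large item. Then $s(T')>\ell>\tau$ and $f(T')>0$. We claim that $T'$ is a block of $(N,f)$, which contradicts the choice of $T$.

We have
\begin{equation}\label{eq:all}
 f(X)\leq p\,\max\{x,\ \beta(\ell+x)\}\qquad\text{for all } X\subseteq N.
\end{equation}
Indeed, this follows from the choice of $p$ if $X$ contains a large item, and from \eqref{eq:small} otherwise. Since $p=f(T')/s(T')$ and $\ell<s(T')$, the set $T'$ satisfies Definition~\ref{def:block}\,(ii).

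For property (i), let $a'\in T'$ be large and let $L=T'\setminus\{a'\}$. We may assume that $L\neq\emptyset$. By the minimality of $T'$, we have $f(a')<p\,s(a')$. Subadditivity therefore gives $f(L)\geq f(T')-f(a')>p\,s(L)$. Consequently, for $X=L$ the maximum in \eqref{eq:all} is attained by the second term, and
\[
 f(L)\leq p\beta\,(\ell+s(L))<p\beta\,s(T')=\beta f(T').
\]
It follows that $f(a')\geq f(T')-f(L)>(1-\beta)f(T')$. Thus $T'$ is a block, as claimed.
\end{proof}

\subsection{A Refined Guarantee}

Lemma~\ref{lem:invariant} shows that the block policy is $\beta$-optimal. We need to know when it does better. By \eqref{eq:record}, a completely packed block makes as much progress as the usual analysis grants to a greedy step. We use this for as long as all items of $\OPT$ still fit individually, and apply Lemma~\ref{lem:invariant} only from then on. The number $v$ in the next lemma is the value reached at that point.

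\begin{lemma}\label{lem:refined}
Fix a capacity, scale $f$ so that $f(\OPT)=1$, and let $S$ be the set packed by the block policy. There is $v\in[0,1]$ such that, with $u=1-2v+v^2/2$,
\begin{equation}\label{eq:base}
 f(S)\geq v+\beta u,
\end{equation}
and at least one of the following statements holds:
\begin{enumerate}[(a)]
 \item $f(S)+m(\OPT)\geq 1-v+v^2/2$;
 \item $f(S)\geq v+(1-\beta)u$ and $m(S)\geq(1-\beta)u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale the sizes so that $B=1$. Let $o$ be a largest item of $\OPT$, and put $L=\OPT\setminus\{o\}$ and $\ell=1-s(o)$. Then $s(L)\leq\ell$. Let $T_1,\dots,T_h$ be the blocks that are packed completely, in this order, and let $P_j=T_1\cup\dots\cup T_j$, with $P_0=\emptyset$. Let $k\in\{0,\dots,h\}$ be the largest index with $s(P_k)\leq\ell$, and define
\[
 t=s(P_k),\qquad v=f(P_k).
\]
As $P_k$ is feasible, $v\in[0,1]$.

While the content of the knapsack is a subset of $P_k$, the remaining capacity is at least $s(o)$, so no item of $\OPT$ is discarded. Suppose that the policy chooses a block $T$ when the content is $P_j$ with $j\leq k$. The current instance then has objective $f_{P_j}$ and contains $\OPT\setminus P_j$. For $X\subseteq\OPT$ and $b>0$ with $s(X)\leq b$, inequality \eqref{eq:record} applied to $X\setminus P_j$ yields
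\begin{equation}\label{eq:step}
 f_{P_j}(T)\geq\bigl(f(X)-f(P_j)\bigr)\min\Bigl\{1,\frac{s(T)}{b}\Bigr\}.
\end{equation}
Assume in addition that $b\geq\ell$. For $j<k$ we have $s(T_{j+1})\leq b$, and so
\[
 f(X)-f(P_{j+1})\leq\bigl(f(X)-f(P_j)\bigr)\Bigl(1-\frac{s(T_{j+1})}{b}\Bigr).
\]
Iterating this inequality gives
\begin{equation}\label{eq:exp}
 f(X)-v\leq f(X)\,e^{-t/b}.
\end{equation}
For $X=\OPT$ and $b=1$, Lemma~\ref{lem:log} turns \eqref{eq:exp} into $(1-v)t\leq v-v^2/2$, that is,
\begin{equation}\label{eq:u}
 (1-v)(1-t)\geq u.
\end{equation}

Now apply Lemma~\ref{lem:invariant} to the instance that remains when $P_k$ has just been packed, with capacity $1-t\geq s(o)$ and the set $\OPT\setminus P_k$. This set has marginal value at least $1-v$ and size at most $1$. Since $1/\beta>2$, the maximum in \eqref{eq:invariant} is at most $1/(\beta(1-t))$. Hence
\begin{equation}\label{eq:rest}
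 f(S)-v\geq\beta(1-v)(1-t).
\end{equation}
Together with \eqref{eq:u}, this proves \eqref{eq:base}. For the second assertion, we distinguish what happens after $P_k$ is packed.

\emph{Case 1: $S=P_k$.} Since $t<1$, inequality \eqref{eq:rest} forces $v=1$, and (a) holds.

\emph{Case 2: $k=h$ and $S\neq P_k$.} Then the policy packs the head $a$ of a further block $T$ but fails to complete $T$. Thus $s(T)>1-t$. By \eqref{eq:step} with $X=\OPT$ and $b=1$, and by \eqref{eq:u}, we have $f_{P_k}(T)\geq(1-v)(1-t)\geq u$. Definition~\ref{def:block}\,(i) gives $f_{P_k}(a)\geq(1-\beta)u$. Since $f(S)\geq v+f_{P_k}(a)$ and $m(S)\geq f(a)\geq f_{P_k}(a)$, statement (b) holds.

\emph{Case 3: $k<h$.} Then $s(T_{k+1})>\ell-t$. Let $y=f(L)$, so that $1-m(\OPT)\leq y\leq 1$. For (a), it suffices to show $f(S)\geq y-v+v^2/2$. If $y\leq v$, this follows from $f(S)\geq v\geq y$. Otherwise $L\neq\emptyset$, so $\ell>0$. We use \eqref{eq:step} and \eqref{eq:exp} with $X=L$ and $b=\ell$, together with Lemma~\ref{lem:log}, and obtain
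\[
 f(S)\geq v+(y-v)\Bigl(1-\frac{t}{\ell}\Bigr)=y-(y-v)\frac{t}{\ell}\geq y-v+\frac{v^2}{2y}\geq y-v+\frac{v^2}{2}. \qedhere
\]
\end{proof}

\section{Randomized Policies for Submodular Objectives}

\subsection{A Scaling Policy}
\label{sec:scaling}

Fix a ratio $r>1$ and a family $\F\subseteq 2^N$. In this section we only need $\F=2^N$, while Section~\ref{sec:additive} uses a family of polynomial size. Let
\[
 g(X)=\min\{f(X),\ r\,m(X)\}.
\]
For $\xi\in[0,1)$, the numbers $r^{j+\xi}$ with $j\in\mathbb{Z}$ are called \emph{levels}. For $z>0$, let $\lfloor z\rfloor_\xi$ be the largest level that does not exceed $z$. Algorithm~\ref{alg:scaling} describes the policy, with ties broken according to a fixed order. The point of the function $g$ is that a set with $g(X)\geq V$ contains an item that reaches the level $V/r$ on its own.

\begin{algorithm}[ht]
\caption{The scaling policy}
\label{alg:scaling}
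\begin{algorithmic}[1]
\Procedure{Scaling}{$r,\F$}
 \State draw $\xi$ uniformly from $[0,1)$
 \State $\V\gets\{\lfloor g(X)\rfloor_\xi \mid X\in\F,\ g(X)>0\}$
 \For{$V\in\V$ in decreasing order}
  \State $O_V\gets$ a set of minimum size in $\{X\in\F\mid g(X)\geq V\}$
  \State $a_V\gets$ a most valuable item of $O_V$
  \State try $a_V$, unless it has already been discarded
  \If{$a_V$ was packed}
   \State try the other items of $O_V$ that have not been discarded, and stop
  \EndIf
 \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:scaling}
Let $\rho(r)=(1-1/r)/\ln r$. For every capacity and every feasible set $X\in\F$, the expected value packed by \textsc{Scaling}$(r,\F)$ is at least
\[
 \rho(r)\,\min\{f(X),\ r\,m(X)\}.
\]
\end{lemma}

\begin{proof}
We may assume that $g(X)>0$. Fix $\xi$ and let $V=\lfloor g(X)\rfloor_\xi$. Then $s(O_V)\leq s(X)\leq B$. No item of $O_V$ can be discarded while the knapsack is empty, so the first item is packed at some level $V'\geq V$. If $V'=V$, the policy packs all of $O_V$, and $f(O_V)\geq V$. If $V'>V$, then $V'\geq rV$, and the first item alone has value $m(O_{V'})\geq V'/r\geq V$.

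In both cases the policy obtains at least $\lfloor g(X)\rfloor_\xi$. The number $\log_r\bigl(g(X)/\lfloor g(X)\rfloor_\xi\bigr)$ is uniformly distributed on $[0,1)$, and therefore
\[
 \E\bigl[\lfloor g(X)\rfloor_\xi\bigr]=g(X)\int_0^1 r^{-z}\,\mathrm{d}z=\rho(r)\,g(X).\qedhere
\]
\end{proof}

\subsection{A Robust Randomized Policy}
\label{sec:mixture}

We now mix the two policies. In case (a) of Lemma~\ref{lem:refined}, a small value of the block policy forces $\OPT$ to contain a valuable item, and the scaling policy profits from it. In case (b), the policy has stopped inside a block and $\OPT$ may have no valuable item. This case is the reason for choosing $\beta<1/2$. The block policy then obtains about $1-\beta>1/2$, and the head it has packed guarantees that the scaling policy is not far behind. The main result of the paper follows by balancing these two cases.

\begin{theorem}\label{thm:main}
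Every instance with a normalized, monotone, and submodular objective admits a randomized policy that is $0.501$-optimal.
\end{theorem}

\begin{proof}
Let $\beta=0.4909$ and $r=2.15$. The policy $\Pi$ runs \textsc{Block}$(N,f)$ with probability $19/20$ and \textsc{Scaling}$(r,2^N)$ with probability $1/20$. From $\ln r<0.7655$ and $1-1/r>0.53488$ we get $\rho(r)>0.6987$. Hence $\rho(r)/20>0.03493$ and $r\rho(r)/20>0.0751$.

Fix a capacity $B$ and scale $f$ so that $f(\OPT)=1$. Let $S$, $v$, and $u$ be as in Lemma~\ref{lem:refined}, and let $W=\E[f(\Pi(B))]$. By Lemma~\ref{lem:scaling}, every feasible set $X$ satisfies
\begin{equation}\label{eq:mix}
 W\geq 0.95\,f(S)+\min\{0.03493\,f(X),\ 0.0751\,m(X)\}.
\end{equation}
We will repeatedly use that $c_0-c_1v+c_2v^2\geq c_0-c_1^2/(4c_2)$ for $c_2>0$.

\emph{Suppose that statement (a) holds.} We take $X=\OPT$. Inequality \eqref{eq:base} reads
\begin{equation}\label{eq:basenum}
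 f(S)\geq 0.4909+0.0182\,v+0.24545\,v^2 .
\end{equation}
If the minimum in \eqref{eq:mix} is attained by the first term, then
\[
 W\geq 0.95\cdot 0.4909+0.03493=0.501285 .
\]
Otherwise, \eqref{eq:basenum} and (a) give
\begin{align*}
 W&\geq 0.8749\,f(S)+0.0751\,\bigl(f(S)+m(\OPT)\bigr)\\
  &\geq 0.8749\,\bigl(0.4909+0.0182\,v+0.24545\,v^2\bigr)+0.0751\,\bigl(1-v+v^2/2\bigr)\\
  &\geq 0.5045-0.0592\,v+0.2522\,v^2\\
  &\geq 0.5045-\frac{0.0592^2}{1.0088}>0.501 .
\end{align*}

\emph{Suppose that statement (b) holds.} We take $X=S$, which is feasible. By (b),
\[
 f(S)\geq v+0.5091\,u=0.5091-0.0182\,v+0.25455\,v^2\geq 0.5091-\frac{0.0182^2}{1.0182}>0.5087 .
\]
If the minimum in \eqref{eq:mix} is attained by the first term, then
\[
 W\geq 0.98493\,f(S)>0.98493\cdot0.5087>0.501 .
\]
Otherwise, the two inequalities in (b) give
\begin{align*}
 W&\geq 0.95\,(v+0.5091\,u)+0.0751\cdot 0.5091\,u\\
  &=0.95\,v+0.52187841\,\bigl(1-2v+v^2/2\bigr)\\
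  &\geq 0.52-0.094\,v+0.26\,v^2\geq 0.52-\frac{0.094^2}{1.04}>0.51 .\qedhere
\end{align*}
\end{proof}

\section{Randomized Policies for Additive Objectives}
\label{sec:additive}

In this section $f(X)=\sum_{i\in X}f(i)$, unless stated otherwise. For the algorithmic statements, values and sizes are rational.

\subsection{A Polynomial Algorithm}

For additive objectives, the block policy can be replaced by a pair of greedy-type policies. Fix an order of the items by non-increasing density. For a capacity $B$, delete the items of size greater than $B$ from this order. Let $\gamma(B)$ be the value of the longest feasible prefix of what remains. Let $\zeta(B)$ be the value of the item following this prefix, or $0$ if there is none. The fractional relaxation of the knapsack problem gives the well-known bound
\begin{equation}\label{eq:frac}
 \gamma(B)+\zeta(B)\geq f(\OPT);
\end{equation}
see Korte and Vygen~\cite{KV}. The first policy is the one of Disser et al.

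\begin{proposition}[Disser et al.~{\cite[Section~3]{DKMS}}]\label{prop:dkms}
For an additive objective, one can compute in polynomial time a deterministic policy \textsc{Universal} that, at every capacity $B$, packs a value of at least $\max\{\gamma(B),\zeta(B)\}$.
\end{proposition}

The second policy, \textsc{Greedy}, tries all items in the fixed order. We include the standard proof of its guarantee.

\begin{lemma}\label{lem:greedy}
At every capacity $B$, \textsc{Greedy} packs a value of at least
\[
 \max\{\gamma(B),\ f(\OPT)-m(\OPT)\}.
\]
\end{lemma}

\begin{proof}
The policy packs the prefix that defines $\gamma(B)$. For the second bound, we may assume that it discards an item of $\OPT$. Let $o$ be the first such item, let $P$ be the set packed before $o$ is tried, and let $R=\OPT\setminus(P\cup\{o\})$. From $s(P)+s(o)>B\geq s(\OPT)$ we get $s(P\setminus\OPT)>s(R)$. The items of $P$ are at least as dense as $o$, and the items of $R$ are at most as dense. Thus $f(P\setminus\OPT)\geq f(R)$, which gives $f(P)\geq f(\OPT)-f(o)$.
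\end{proof}

\begin{theorem}\label{thm:additive}
For an additive objective and every $\eps\in(0,1)$, a randomized policy with robustness factor
\[
 \frac{3}{4+2\ln 2}-\eps
\]
can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{proof}
Let $n=|N|$. We build a family $\F$ by the rounding technique of Ibarra and Kim~\cite{IK}. For every item $a$ with $f(a)>0$, consider the items of value at most $f(a)$, and round their values down to multiples of $\eps f(a)/n$. There are at most $n^2/\eps+1$ rounded totals. For each total that is attained by a set of these items containing $a$, we find such a set of minimum size by dynamic programming and add it to $\F$.

The policy $\Pi$ runs each of \textsc{Universal} and \textsc{Greedy} with probability $1/(2+\ln2)$, and \textsc{Scaling}$(2,\F)$ with probability $\ln 2/(2+\ln 2)$. Fix a capacity $B$, scale $f$ so that $f(\OPT)=1$, and let $U$, $G$, and $Z$ be the expected values of these three policies. Put $d=\min\{1/2,\,m(\OPT)\}$.

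Proposition~\ref{prop:dkms}, Lemma~\ref{lem:greedy}, and \eqref{eq:frac} give $U+G\geq\zeta(B)+\gamma(B)\geq1$. They also give $U\geq 1/2$ and $G\geq 1-m(\OPT)$. Together, these bounds show that
\[
 U+G\geq \frac32-d .
\]
Taking for $a$ a most valuable item of $\OPT$, we see that $\F$ contains a set $X$ with $s(X)\leq s(\OPT)$, $m(X)=m(\OPT)$, and $f(X)\geq 1-\eps$. Since $\rho(2)=1/(2\ln 2)$, Lemma~\ref{lem:scaling} yields $Z\ln 2\geq d-\eps/2$. Hence
\[
 \E[f(\Pi(B))]=\frac{U+G+Z\ln2}{2+\ln 2}\geq\frac{3-\eps}{4+2\ln 2}.
\]

It remains to list the distribution in polynomial time. The scaling policy depends on $\xi$ only through the way in which the levels partition the positive numbers $g(X)$, $X\in\F$. This partition changes only when a level passes one of these numbers. So at most $|\F|$ deterministic policies occur, and each of them is obtained from the rational levels $2^jg(X)$, $j\in\mathbb{Z}$, for some $X\in\F$. The corresponding probabilities are binary logarithms of rational numbers. We replace the probabilities of $\Pi$ by rational numbers, changing the distribution by at most $\eps/2$ in total variation. This lowers the robustness factor by at most $\eps/2$.
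\end{proof}

The result carries over to functions that are close to additive. Following Conforti and Cornu\'ejols~\cite{CC}, the \emph{curvature} of a monotone submodular function is $c=1-\min_i f_{N\setminus\{i\}}(i)/f(i)$, where $i$ ranges over the items of positive value.

\begin{corollary}
For a monotone submodular objective of curvature $c$ and every $\eps\in(0,1)$, a randomized policy with robustness factor $3(1-c)/(4+2\ln2)-\eps$ can be computed in time polynomial in the input size and $1/\eps$. For $c\leq 1/10$ and $\eps\leq 10^{-3}$, this factor exceeds $1/2$.
\end{corollary}

\begin{proof}
Let $\bar f(X)=\sum_{i\in X}f(i)$. By submodularity, every marginal value of an item $i$ lies between $(1-c)f(i)$ and $f(i)$. Hence $(1-c)\bar f\leq f\leq\bar f$, and it suffices to apply Theorem~\ref{thm:additive} to $\bar f$.
\end{proof}

\subsection{An Upper Bound}

We close with a limit on what randomization can achieve. As in the deterministic bound of Disser et al.~\cite{DKMS}, the items have nearly equal sizes, with differences that grow exponentially in the value. We weight the capacities so that the same estimate applies to every choice of the first item.

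\begin{theorem}\label{thm:upper}
For every $\alpha>1/(2-\ln 2)$, there is an instance with an additive objective that admits no $\alpha$-optimal randomized policy.
\end{theorem}

\begin{proof}
Let $n\geq 1$ and $K=2^{2n+1}$. For each $j\in\{n,\dots,2n\}$, there are two items of value $j$ and size $K+2^j$. We consider the capacities
\[
 B_0=K+2^{2n}\qquad\text{and}\qquad B_i=2K+2^{i+1}\quad\text{for } i\in\{n,\dots,2n-1\}.
\]
At each of them, every item fits into the empty knapsack. At capacity $B_0$ only one item fits, and $f(\OPT(B_0))=2n$. At capacity $B_i$ with $i\geq n$ no three items fit, and two items fit together if and only if both have value at most $i$. In particular, $f(\OPT(B_i))\geq 2i$.

Let $H=\sum_{i=n}^{2n-1}1/i\leq 1$. Consider a deterministic policy $\Pi$ whose first item has value $j$. It obtains $j$ at capacity $B_0$ and at all $B_i$ with $i<j$, and it obtains at most $j+i$ at $B_i$ with $i\geq j$. Therefore
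\[
 (1-H)\,f(\Pi(B_0))+\sum_{i=n}^{2n-1}\frac{f(\Pi(B_i))}{i}\leq(1-H)\,j+Hj+(2n-j)=2n .
\]
The bound $2n$ also holds for the policy that packs nothing, and hence in expectation for every randomized policy. For an $\alpha$-optimal policy, the expectation of the left-hand side is at least
\[
 \alpha\Bigl((1-H)\,2n+\sum_{i=n}^{2n-1}\frac{2i}{i}\Bigr)=2n\,\alpha\,(2-H).
\]
Thus $\alpha\leq 1/(2-H)$. The claim follows because $H\to\ln2$ as $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDGH}
A.~Bernstein, Y.~Disser, M.~Gro\ss, and S.~Himburg.
General bounds for incremental maximization.
\emph{Math. Program.}, 191:953--979, 2022.

\bibitem{BBBCDL}
M.~Bienkowski, J.~Blikstad, J.~Byrka, M.~Costa, Y.~Disser, and A.~Lutz.
Incremental submodular maximization: Better than greedy.
arXiv:2606.28558, 2026.

\bibitem{CC}
M.~Conforti and G.~Cornu\'ejols.
Submodular set functions, matroids and the greedy algorithm: Tight worst-case bounds and some generalizations of the Rado--Edmonds theorem.
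\emph{Discrete Appl. Math.}, 7(3):251--274, 1984.

\bibitem{DKMS}
Y.~Disser, M.~Klimm, N.~Megow, and S.~Stiller.
Packing a knapsack of unknown capacity.
\emph{SIAM J. Discrete Math.}, 31(3):1477--1497, 2017. arXiv:1307.2806.

\bibitem{DKSW}
Y.~Disser, M.~Klimm, K.~Schewior, and D.~Weckbecker.
Incremental maximization via continuization.
In \emph{Proc. ICALP}, 2023. arXiv:2305.01310.

\bibitem{ELMS}
L.~Epstein, A.~Levin, J.~Mestre, and D.~Segev.
Improved approximation guarantees for weighted matching in the semi-streaming model.
\emph{SIAM J. Discrete Math.}, 25(3):1251--1265, 2011.

\bibitem{Feige}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{J. ACM}, 45(4):634--652, 1998.

\bibitem{IK}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
\emph{J. ACM}, 22(4):463--468, 1975.

\bibitem{KSF}
Y.~Kawase, H.~Sumita, and T.~Fukunaga.
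Submodular maximization with uncertain knapsack capacity.
\emph{SIAM J. Discrete Math.}, 33(3):1121--1145, 2019. arXiv:1803.02565.

\bibitem{KK}
M.~Klimm and M.~Knaack.
Maximizing a submodular function with bounded curvature under an unknown knapsack constraint.
arXiv:2209.09668, 2022.

\bibitem{KV}
B.~Korte and J.~Vygen.
\emph{Combinatorial Optimization: Theory and Algorithms}.
Springer, 6th edition, 2018.

\bibitem{MSS}
J.~Matuschke, M.~Skutella, and J.~A. Soto.
Robust randomized matchings.
\emph{Math. Oper. Res.}, 43(2):675--692, 2018.

\bibitem{MM}
N.~Megow and J.~Mestre.
Instance-sensitive robustness guarantees for sequencing with unknown packing and covering constraints.
In \emph{Proc. ITCS}, 2013.

\bibitem{MRV}
S.~M\"unch, S.~Raach, and S.~de~Vries.
On packing a submodular knapsack of unknown capacity.
Preprint, Optimization Online, 2024.

\bibitem{Sviridenko}
M.~Sviridenko.
A note on maximizing a submodular set function subject to a knapsack constraint.
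\emph{Oper. Res. Lett.}, 32(1):41--43, 2004.

\bibitem{Wolsey}
L.~A. Wolsey.
Maximising real-valued submodular functions: Primal and dual heuristics for location problems.
\emph{Math. Oper. Res.}, 7(3):410--425, 1982.

\bibitem{YZA}
G.~Yaroslavtsev, S.~Zhou, and D.~Avdiukhin.
``Bring your own greedy''+Max: Near-optimal $1/2$-approximations for submodular knapsack.
In \emph{Proc. AISTATS}, 2020. arXiv:1910.05646.

\end{thebibliography}

\end{document}
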